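\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\DR}{\mathcal{DR}}
\newcommand{\DRbar}{\overline{\mathcal{DR}}}
\newcommand{\Wbar}{\overline{\mathcal{W}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Double total ramifications in genus $2$]{A short proof of Tarasca's formula for double total ramifications in genus $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tarasca computed the class in $\Mbar_{2,2}$ of the closure of the locus of curves whose two marked points differ by a $d$-torsion point. We derive his formula from the Grothendieck--Riemann--Roch theorem and a single test surface. The argument takes place in the Chow ring and requires no knowledge of the tautological ring or of the cohomology of $\Mbar_{2,2}$.
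\end{abstract}

\maketitle

A smooth curve $C$ has a map of degree $d$ to $\mathbb{P}^1$ totally ramified at two distinct points $p_1,p_2$ exactly when $p_1-p_2$ is a $d$-torsion point of its Jacobian. For $d\geq 2$, this condition defines the codimension-$g$ locus
\[
\DR_g(d)=\{[C,p_1,p_2]\in\M_{g,2} : dp_1\equiv dp_2\},
\]
the simplest of the \emph{double ramification loci}.

Most of the known formulae for such loci concern a virtual class, which includes contributions from the boundary. That class was computed by Hain for curves of compact type (\cite{Hain}), and by Janda, Pandharipande, Pixton, and Zvonkine for all stable curves, using virtual localization (\cite{JPPZ}). The class of the closure $\DRbar_g(d)$ is a different one. It is tautological, and there are general methods for computing it (\cite{FP}, \cite{Ben}). A closed formula in genus $1$ can be found in \cite{CC}. In genus $2$, Tarasca proved the following.

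\begin{thm}[\cite{Tar}]
\label{main}
For every $d\geq 2$, one has in $A^2(\Mbar_{2,2})$
\begin{multline*}
\left[\DRbar_2(d)\right] = (d^2-1)\Bigg[
\frac{d^2}{2}\psi_1\psi_2 +\frac{2-d^2}{4} \left(\psi_1^2+\psi_2^2\right)\\
+\left(\psi_1+\psi_2\right)\left(-\frac{3d^2+2}{20} \delta_{1,1}
+\frac{d^2-6}{10}\left(\delta_{1,2}+\frac{1}{12}\delta_0 \right)\right)
\Bigg].
\end{multline*}
\end{thm}

\noindent Here $\psi_1,\psi_2$ are the cotangent classes, and $\delta_\bullet$ is the class of the boundary divisor $\Delta_\bullet$. The general curve in $\Delta_0$ is irreducible, and the general curve in $\Delta_2$ has a rational tail. The general curves in $\Delta_{1,1}$ and $\Delta_{1,2}$ are unions of two elliptic curves, with the marked points on different components for $\Delta_{1,1}$ and on the same component for $\Delta_{1,2}$.

The proof in \cite{Tar} is the only one we know of in the literature. It uses \cite{FP} to place the class in the tautological group $R^2(\Mbar_{2,2})$, identifies this group with its image in cohomology, and takes a basis of $14$ elements from Getzler's work \cite{Get}. The coefficients are then found from $16$ linear equations. These come from admissible covers over ten test surfaces, from symmetry, and from the class of Diaz's divisor in $\Mbar_{d+1}$.

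The proof given here computes the class directly, up to one unknown number. Let $B_i\subset\Mbar_{2,2}$ be the closure of the locus of curves made of a rational and an elliptic component meeting twice, where $p_i$ is the only marked point on the rational component. In \S\ref{weier} we write $[B_1]+[B_2]$ in terms of divisor classes, up to a scalar. In \S\ref{tors} we pull back the non-zero $d$-torsion points of the universal Jacobian, away from $B_1\cup B_2$. This gives $\DRbar_2(d)$ together with a locus that comes from genus $1$. In \S\ref{comp} we compute the class of this pull-back, and one test surface supplies the missing multiple of $[B_1]+[B_2]$.

Several ingredients have been used before. Our model is the genus-$1$ computation of Chen and Coskun \cite{CC}. The description of the zero section of the Jacobian as a degeneracy locus, and its evaluation by Grothendieck--Riemann--Roch, are those of Dudin \cite{Dud}; see also \cite{HKP}, \cite{PRZ}. The $d$-torsion locus appears in this setting in \cite{GJV}. The idea of comparing excess contributions through the \'etale multiplication map appears in the introduction of \cite{HS}, and our tangent space computation is an elementary analogue of the ones in that paper. The use of symmetry and the test surface, which is family (5) of \cite{Tar}, are taken from Tarasca's proof.

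We work over $\mathbb{C}$, with Chow groups with rational coefficients and with fundamental classes of reduced substacks.


\section{Restricting to the Weierstrass divisor}
\label{weier}

\subsection{Divisor classes}
\label{divisors}
Let $\lambda$ be the Hodge class. Besides the usual rules for pulling back divisor classes via forgetful and glueing maps (\cite[Chapter XVII]{ACG}), we use the following classical facts.
\begin{enumerate}
\item[(a)] On $\Mbar_2$, one has $10\lambda=\delta_0+2\delta_1$ (\cite{Mum}).
\item[(b)] On $\Mbar_{2,1}$, the closure $\Wbar$ of the locus of Weierstrass points has class $3\psi_1-\lambda-\delta_1$ (\cite[Theorem 2.2]{EH}).
\item[(c)] On $\Mbar_{1,2}$, both cotangent classes equal $\tau:=\lambda+\delta_{0,\{1,2\}}$, and $\tau^2$ has degree $1/24$. The divisor $\DRbar_1(d)$ has class $(d^2-1)\tau$ (\cite[Proposition 3.1]{CC}).
\end{enumerate}
As usual, $\delta_{0,S}$ is the class of curves with a rational tail marked by $S$. On $\Mbar_{2,2}$, set
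\[
\psi:=\psi_1+\psi_2,\qquad \nu:=\lambda+\delta_{1,1}+\delta_{1,2},\qquad \theta:=\tfrac12(\psi-\delta_{1,1}).
\]
By (a) we have $10\nu=\delta_0+12\delta_{1,1}+12\delta_{1,2}$, so Theorem \ref{main} amounts to
\begin{equation}
\label{goal}
\frac{\left[\DRbar_2(d)\right]}{d^2-1}=\frac{d^2}{2}\psi_1\psi_2+\frac{2-d^2}{4}\left(\psi_1^2+\psi_2^2+\psi\delta_{1,1}\right)+\frac{d^2-6}{12}\psi\nu.
\end{equation}
On $\Delta_{1,1}\cong\Mbar_{1,2}\times\Mbar_{1,2}$, let $\tau_i$ be the class $\tau$ of the factor carrying $p_i$. By (c), the class $\lambda+\delta_{1,2}$ restricts to $\tau_1+\tau_2$, and
\begin{equation}
\label{restr}
\psi_i|_{\Delta_{1,1}}=\tau_i,\qquad \delta_{1,1}|_{\Delta_{1,1}}=-\tau_1-\tau_2,\qquad \nu|_{\Delta_{1,1}}=0.
\end{equation}
In particular,
\begin{equation}
\label{rel}
\delta_{1,1}^2=-\psi\delta_{1,1},\qquad \nu\delta_{1,1}=0.
\end{equation}

For a family of stable pointed curves, we write $\cJ$ for the relative Jacobian, which parametrizes line bundles of degree $0$ on every component of a fiber. It is a smooth and separated group scheme over the base (\cite[\S 9.4, Theorem 1]{BLR}).

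\subsection{The strata $B_1$ and $B_2$}
Getzler showed that every cohomology class on $\Mbar_{2,2}$ is a polynomial in divisor classes (\cite{Get}). We need one instance of this in the Chow ring, and prove it directly.

\begin{prop}
\label{banana}
The class $[B_1]+[B_2]$ is a rational multiple of
\[
\beta:=9\left(\psi_1^2+\psi_2^2\right)-6\psi_1\psi_2-3\psi\delta_{1,1}-2\psi\nu.
\]
\end{prop}

\begin{proof}
Regard the map $\pi_2\colon\Mbar_{2,2}\to\Mbar_{2,1}$ forgetting $p_2$ as the universal curve, with section $\Delta_2$. Let $\cN$ be the line bundle $3\psi_1-\psi_2-\delta_{1,1}$. It is trivial on $\Delta_2$, as each of its three terms is. On a smooth fiber $(C,p_1)$ it restricts to $\omega_C^{-1}(2p_1)$, which is trivial when $p_1$ is a Weierstrass point.

Let $\mathcal{W}^\circ\subset\Wbar$ be the open set of curves with at most two nodes, other than the unions of two components meeting twice. A curve in $\mathcal{W}^\circ$ consists of the marked component and of unmarked tails of arithmetic genus $1$. By (\ref{restr}) we have $\cN|_{\Delta_{1,1}}=4\tau_1$, so $\cN$ has degree $0$ on these tails, and hence on the marked component too. Thus $\cN$ defines a section of $\cJ$ over $\mathcal{W}^\circ$. This section is zero on the dense set of smooth curves, hence everywhere, since $\cJ$ is separated. So $\cN$ is a pull-back from the base on $\pi_2^{-1}(\mathcal{W}^\circ)$. Being trivial along the section $\Delta_2$, it is trivial on $\pi_2^{-1}(\mathcal{W}^\circ)$.

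It follows that $\pi_2^*[\Wbar]\cdot c_1(\cN)$ is supported on $\pi_2^{-1}(\Wbar\setminus\mathcal{W}^\circ)$. The only possible three-dimensional components of this set are $B_1$ and the analogous stratum $B_{12}$ with both marked points on the rational component. By (b), for some $a,b\in\mathbb{Q}$ we have
\[
(3\psi_1-3\delta_2-\nu)\cdot c_1(\cN)=a[B_1]+b[B_{12}].
\]
Multiply by $\delta_2$. We have $\delta_2\, c_1(\cN)=0$ and $B_1\cap\Delta_2=\emptyset$, while $\delta_2[B_{12}]$ is the class of a non-zero effective cycle. Hence $b=0$, and
\[
(3\psi_1-\nu)(3\psi_1-\psi_2-\delta_{1,1})=a[B_1].
\]
Adding the same equality with the marked points exchanged, and using (\ref{rel}), we get $\beta=a([B_1]+[B_2])$. Finally $a\neq0$, because $\beta|_{\Delta_{1,1}}=12(\tau_1^2+\tau_2^2)\neq 0$.
\end{proof}


\section{Pulling back the torsion points}
\label{tors}

\subsection{The Abel--Jacobi section}
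Let $\pi\colon\mathcal{C}\to\Mbar_{2,2}$ be the universal curve, with sections $\sigma_1,\sigma_2$. A curve in $\Delta_{1,1}$ has the form $C_1\cup_o C_2$ with $p_i\in C_i$. Accordingly $\pi^{-1}(\Delta_{1,1})=X_1\cup X_2$, where the divisor $X_i$ is swept out by the subcurves $C_i$. Define
\[
\cL:=\cO_{\mathcal{C}}(\sigma_1-\sigma_2+X_1),\qquad
P(k):=c_2\left(-R\pi_*\cL^{\otimes k}\right)\in A^2(\Mbar_{2,2})\quad\mbox{for } k\in\mathbb{Z}.
\]
On a curve outside $\Delta_{1,1}$, the bundle $\cL$ restricts to $\cO(p_1-p_2)$. On a curve in $\Delta_{1,1}$, it restricts to $\cO(p_1-o)$ on $C_1$ and to $\cO(o-p_2)$ on $C_2$.

Let $U\subset\Mbar_{2,2}$ be the open set of curves with at most two nodes that do not lie in $B_1\cup B_2$. On a curve in $U\setminus\Delta_{1,1}$, the points $p_1$ and $p_2$ lie on the same component. On a curve in $U\cap\Delta_{1,1}$, the points $p_i$ and $o$ lie on the same component of $C_i$. So $\cL$ has degree $0$ on all components, and defines a section $\alpha\colon U\to\cJ$.

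Let $\cZ\subset\cJ$ be the zero section, and let $\cP$ be any Poincar\'e bundle. We recall from \cite{Dud} why
\begin{equation}
\label{zero}
[\cZ]=c_2(-R\pi_*\cP).
\end{equation}
On a fiber, a non-zero section of $\cP$ vanishes nowhere. Hence $R^1\pi_*\cP(-\sigma_1)$ is a vector bundle of rank $2$, compatible with base change. The connecting map $\sigma_1^*\cP\to R^1\pi_*\cP(-\sigma_1)$ vanishes on a subscheme precisely when, locally on that subscheme, a generator of $\sigma_1^*\cP$ extends to a section of $\cP$, that is, to a trivialization of $\cP$. Its zero scheme is therefore $\cZ$, which has codimension $2$. This gives (\ref{zero}).

Multiplication by $d$ is an \'etale map $[d]\colon\cJ\to\cJ$. Its kernel is thus the \emph{disjoint} union of $\cZ$ and of a smooth closed substack $\cT$ of codimension $2$, the locus of non-zero $d$-torsion points. We have $[\cT]=[d]^*[\cZ]-[\cZ]$, and $\cT$ is preserved by $[-1]$. By (\ref{zero}) and base change,
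\begin{equation}
\label{diff}
\alpha^*[\cT]=P(d)-P(1)=P(-d)-P(-1)\quad\mbox{in } A^2(U).
\end{equation}

\subsection{The components}
Let $Y\subset\Delta_{1,2}$ be the closure of the locus of unions $E_1\cup E_2$ of two elliptic curves with $p_1,p_2\in E_1$ and $dp_1\equiv dp_2$ on $E_1$.

\begin{prop}
\label{components}
We have $\alpha^*[\cT]=\left[\DRbar_2(d)\right]+[Y]$ in $A^2(U)$.
\end{prop}

\begin{proof}
Locally, $\alpha^{-1}(\cT)$ is cut out by two equations, so its components have dimension at least $3$. Let $[C,p_1,p_2]$ be a general point of one of them. We first show that it lies in $\DR_2(d)$ or is a general point of a component of $Y$.

Suppose that $C$ has two nodes. Then the whole boundary stratum of $C$ lies in $\alpha^{-1}(\cT)$. For distinct smooth points $x,y$ on a component $\Gamma\subset C$, the bundle $\cO_C(x-y)$ is trivial if and only if $\Gamma\cong\mathbb{P}^1$ and every node on $\Gamma$ disconnects $C$. Indeed, a function with divisor $x-y$ has degree one on $\Gamma$ and is locally constant on the rest of $C$. If both marked points lie on components of this kind, then $\cL|_C$ is trivial, so it is not in $\cT$. Otherwise, moving one marked point gives infinitely many distinct bundles $\cL|_C$, and they cannot all be $d$-torsion. Both cases give a contradiction.

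Suppose that $C$ has one node. On $\Delta_2$, the section $\alpha$ is zero. On $\Delta_{1,1}$, both $p_1-o$ and $p_2-o$ must be $d$-torsion, which leaves only two moduli. On $\Delta_0$, let $E$ be the normalization of $C$, with $r,s\in E$ over the node. There must be a function $f$ on $E$ with divisor $dp_1-dp_2$ and $f(r)=f(s)$. This leaves one modulus for $(E,p_1,p_2)$ and one for $(r,s)$, again too few. On $\Delta_{1,2}$, we find exactly the condition defining $Y$.

It remains to show that the tangent space to $\alpha^{-1}(\cT)$ has codimension $2$ at the points of $\DR_2(d)$ and at the general points of $Y$. At such a point, let $f$ be a function on $C$ with divisor $dp_1-dp_2$, and consider the section $\varphi:=\mathrm{d}f/f$ of $\Omega_C(p_1+p_2)$. A first-order deformation $C_\varepsilon$ of the pointed curve corresponds to the extension
\[
0\to\cO_C\,\mathrm{d}\varepsilon\to\Omega_{C_\varepsilon}(\log(\sigma_1+\sigma_2))|_C\to\Omega_C(p_1+p_2)\to0.
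\]
It is tangent to $\alpha^{-1}(\cT)$ when $f$ extends to a function $F$ on $C_\varepsilon$ with divisor $d\sigma_1-d\sigma_2$. Such extensions exist locally, and replacing $F$ by $(1+\varepsilon h)F$ adds $h\,\mathrm{d}\varepsilon$ to $(\mathrm{d}F/F)|_C$. So the local extensions of $f$ and the local lifts of $\varphi$ form isomorphic $\cO_C$-torsors. The tangent space is therefore the kernel of
\[
\varphi^*\colon\mathrm{Ext}^1(\Omega_C(p_1+p_2),\cO_C)\to H^1(\cO_C).
\]
By Serre duality, this map is surjective if and only if
\[
H^0(\omega_C)\to H^0(\Omega_C(p_1+p_2)\otimes\omega_C),\qquad \xi\mapsto\varphi\otimes\xi
\]
is injective. This is clear for smooth $C$.

For $C=E_1\cup E_2$ general in $Y$, the only case to check is that of a form $\xi\neq0$ vanishing on $E_1$. Write the node as $xy=0$, with $x$ a coordinate on $E_1$. Then $\varphi=u(x)\,\mathrm{d}x$, and $u(0)\neq 0$ because the node is a general point of $E_1$. Also, $\xi$ is $y\,v(y)$ times a generator of $\omega_C$, and $v(0)\neq0$ because $\xi|_{E_2}$ is a non-zero holomorphic form on an elliptic curve. So $\varphi\otimes\xi$ corresponds to $u(0)v(0)\,y\,\mathrm{d}x$, a non-zero torsion element of $\Omega_C$.
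\end{proof}

\begin{prop}
\label{classY}
We have $[Y]=(d^2-1)\,\theta\,\delta_{1,2}$.
\end{prop}

\begin{proof}
Let $\iota\colon\Mbar_{1,3}\times\Mbar_{1,1}\to\Mbar_{2,2}$ be the glueing map, which has degree one onto $\Delta_{1,2}$. Let $\rho$ be the map from its source to $\Mbar_{1,2}$ that forgets the second factor and the glueing point. We have $\iota^*\psi_i=\rho^*\tau+\delta_{0,\{i,3\}}$ and $\iota^*\delta_{1,1}=\delta_{0,\{1,3\}}+\delta_{0,\{2,3\}}$, hence $\iota^*\theta=\rho^*\tau$. Since $[Y]=\iota_*\rho^*\left[\DRbar_1(d)\right]$, we conclude by (c) and the projection formula.
\end{proof}


\section{Computing the class}
\label{comp}

\subsection{Grothendieck--Riemann--Roch}
By (\ref{diff}), we need only the part of $P(k)$ that is even in $k$, and only up to a term independent of $k$. Set $\ell:=c_1(\cL)$ and $K:=c_1(\omega_\pi)$. On $\mathcal{C}$ we have
\[
\sigma_i^2=-\sigma_iK,\qquad \sigma_1\sigma_2=\sigma_1X_2=\sigma_2X_1=0,\qquad X_1+X_2=\pi^*\delta_{1,1}.
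\]
Moreover $\pi_*(X_1X_2)=\pi_*(X_1K)=\delta_{1,1}$, and $X_1X_2K=0$ because the residue trivializes $\omega_\pi$ along the node. It follows that
\begin{gather*}
\pi_*(\ell^2)=-2\theta,\qquad \pi_*(\ell K)=\psi_1-\psi_2+\delta_{1,1},\\
\pi_*(\ell^2K)=-\psi_1^2-\psi_2^2+2\psi_1\delta_{1,1}+\delta_{1,1}^2.
\end{gather*}
The Grothendieck--Riemann--Roch formula $\mathrm{ch}(R\pi_*\cL^{\otimes k})=\pi_*\left(e^{k\ell}(1-K/2+\cdots)\right)$ gives
\[
\mathrm{ch}_1=\lambda-\frac k2\pi_*(\ell K)-k^2\theta,\qquad
\mathrm{ch}_2\sim-\frac{k^2}{4}\pi_*(\ell^2K),
\]
where $\sim$ denotes equality up to terms that are constant or odd in $k$. Since $P(k)=\frac12\mathrm{ch}_1^2+\mathrm{ch}_2$, we find $P(k)\sim \frac{1}{2}k^4\theta^2+k^2Q$, where by (\ref{rel})
\begin{align*}
Q&=\frac18\left(\pi_*(\ell K)\right)^2-\frac14\pi_*(\ell^2K)-\lambda\theta\\
&=\frac18\left(3\psi_1^2+3\psi_2^2-2\psi_1\psi_2-\psi\delta_{1,1}\right)-\lambda\theta.
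\end{align*}
Average the two expressions in (\ref{diff}). By Propositions \ref{components} and \ref{classY}, we obtain
\[
\left[\DRbar_2(d)\right]=\frac{d^4-1}{2}\,\theta^2+(d^2-1)(Q-\theta\delta_{1,2})\quad\mbox{in } A^2(U).
\]
From (\ref{rel}) we also have
\begin{equation}
\label{theta2}
\theta^2=\frac14\left(\psi_1^2+\psi_2^2+2\psi_1\psi_2-3\psi\delta_{1,1}\right),\qquad
(\lambda+\delta_{1,2})\,\theta=\frac12\psi\nu-\psi\delta_{1,1}.
\end{equation}
Hence, in $A^2(U)$,
\begin{equation}
\label{onU}
\frac{\left[\DRbar_2(d)\right]}{d^2-1}=\frac{d^2}{2}\theta^2+\gamma,\qquad\mbox{where}\quad
\gamma:=\frac12\left(\psi_1^2+\psi_2^2+\psi\delta_{1,1}-\psi\nu\right).
\end{equation}

\subsection{Symmetry}
The only codimension-two components of $\Mbar_{2,2}\setminus U$ are $B_1$ and $B_2$, and the others have codimension three. By excision, the two sides of (\ref{onU}) differ in $A^2(\Mbar_{2,2})$ by a combination of $[B_1]$ and $[B_2]$. Exchanging the marked points preserves both sides, so by averaging the difference is a multiple of $[B_1]+[B_2]$. By Proposition \ref{banana}, there is a rational number $m$, depending on $d$, such that
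\begin{equation}
\label{unknown}
\frac{\left[\DRbar_2(d)\right]}{d^2-1}=\frac{d^2}{2}\theta^2+\gamma-m\beta\quad\mbox{in } A^2(\Mbar_{2,2}).
\end{equation}

\subsection{A test surface}
Fix a smooth two-pointed elliptic curve $(E,o,p_2)$ such that $p_2-o$ is not torsion. Let $j\colon\Mbar_{1,2}\to\Delta_{1,1}\subset\Mbar_{2,2}$ be the map sending $(C_1,p_1,o)$ to $C_1\cup_oE$.

The image of $j$ is disjoint from $\DRbar_2(d)$. Otherwise, some $C_1\cup_oE$ would be the special fiber of a family over a discrete valuation ring whose generic fiber is smooth and carries a function $f$ with divisor $dp_1-dp_2$. The total space is regular along $E\setminus\{o\}$. After multiplying $f$ by a power of the uniformizer, we may assume that it has neither a zero nor a pole along $E$. Then $f|_E$ has divisor $-dp_2$ on $E\setminus\{o\}$, so $dp_2\equiv do$ on $E$, a contradiction.

\subsection{Proof of Theorem \ref{main}}
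By (\ref{restr}), the map $j$ pulls back $\psi_1,\psi_2,\delta_{1,1},\nu$ to $\tau,0,-\tau,0$. Therefore
\[
j^*\theta=\tau,\qquad j^*\gamma=0,\qquad j^*\beta=12\tau^2.
\]
Since $j^*\left[\DRbar_2(d)\right]=0$ and $\tau^2\neq0$, equation (\ref{unknown}) gives $m=d^2/24$. By (\ref{theta2}),
\[
\frac{\theta^2}{2}-\frac{\beta}{24}=\frac12\psi_1\psi_2-\frac14\left(\psi_1^2+\psi_2^2+\psi\delta_{1,1}\right)+\frac1{12}\psi\nu.
\]
Multiplying by $d^2$ and adding $\gamma$, we obtain (\ref{goal}). \hfill$\Box$


\end{document}
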